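\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0}}

\title{A short proof of the exponential law for $C^{r,s}$-mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exponential law of Alzaareer and Schmeding for
$C^{r,s}$-mappings on products of locally convex spaces and of manifolds with
rough boundary. It rests on one elementary lemma on difference quotients and
needs no previous calculus of $C^{r,s}$-mappings.
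\end{abstract}

\section{Introduction and statement of results}

This note concerns differential calculus in locally convex spaces in the sense
of Bastiani, also called Keller's $C^r_c$-theory (see \cite{GN,Sch}). A map
$f\colon U\times V\to F$ is of class $C^{r,s}$ if one can take up to $s$
directional derivatives in the second variable, and then up to $r$ in the
first, with results that are continuous in the point and the directions
(Definition~\ref{def:crs}). The exponential law of Alzaareer and Schmeding
\cite[Theorems 3.25 and 3.28]{AS} compares such maps with $C^r$-maps into
$C^s(V,F)$. All function spaces carry the topology of compact convergence of
the differentials. In Section~3 we prove:

\paragraph{Theorem A.} \emph{Let $E_1,E_2,F$ be locally convex spaces, let
$U\subseteq E_1$ and $V\subseteq E_2$ have dense interior, and let
$r,s\in\N_0\cup\{\infty\}$. Then $f^\vee(x):=f(x,\bullet)$ defines a linear
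topological embedding
\[
 \Phi\colon C^{r,s}(U\times V,F)\to C^r(U,C^s(V,F)),\qquad f\mapsto f^\vee .
\]
It is an isomorphism of topological vector spaces if $V$ is locally compact, or
if $U\times V\times E_1^{\min(r,1)}\times E_2^{\min(s,1)}$ is a $k$-space.}

\medskip\noindent
The last condition combines the four $k$-space conditions of
\cite[Theorem 3.28]{AS}. It holds whenever $U\times V\times E_1\times E_2$ is a
$k$-space. In \cite{AS} the sets $U$ and $V$ are also required to be locally
convex, which we shall not need. The version for manifolds
\cite[Proposition 4.5 and Theorem 4.6]{AS} is deduced in Section~4:

\paragraph{Theorem B.} \emph{Theorem A remains true if $U$ and $V$ are replaced
by smooth manifolds $M_1$ and $M_2$, possibly with rough boundary, modelled on
$E_1$ and $E_2$. In particular, $\Phi$ is then an isomorphism if $E_1$ and
$E_2$ are metrizable, if $M_2$ is a finite-dimensional manifold with corners, or
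if $M_1$ and $M_2$ are manifolds with corners and
$E_1\times E_2\times E_1\times E_2$ is a $k$-space.}

\medskip\noindent
Exponential laws for smooth maps on open sets are older; see
\cite[Section 12]{Glo} and the references in \cite{AS}. Theorem A has been
extended to several factors by Alzaareer \cite{Alz}, and Nikitin \cite{Nik}
proved an analogue for open subsets of topological groups. It is also treated
in the recent monograph of Gl\"ockner and Neeb \cite[Section 1.7]{GN}.

The proof in \cite{AS} first builds a calculus of $C^{r,s}$-maps: partial maps
at boundary points (3.3), a Schwarz theorem (3.4--3.8), recursive criteria for
the $C^{r,s}$-property (3.11--3.14), a chain rule (3.17) and differentiability
of the evaluation map (3.20). It then proceeds by induction on $r$ and $s$,
using weak integrals, a closed embedding of $C^s(V,F)$ into a product, and a
projective limit for $s=\infty$. The proof in \cite{Nik} likewise starts from a
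Schwarz theorem, uses weak integrals, and distinguishes cases according to the
orders of differentiability. (We compare with these two proofs; we have not
made a line-by-line comparison with \cite{GN}.)

None of these preparations is needed below. We show from the mean value
inequality that the property of being $C^s$, with prescribed continuous
differentials, passes from a dense set of parameters to all parameters
(Lemma~\ref{lem:family}). For the dense set $U^\circ\subseteq U$, this deals
with boundary points. For the dense set $\{t\neq0\}$ of step sizes in a
difference quotient, it shows at once that the limit is $C^s$, that the
derivatives in the two variables commute, and that the quotient converges in
$C^s(V,F)$. One induction then produces all differentials of $f^\vee$, for
finite and infinite $r,s$ alike.

Two ideas are borrowed. The use of difference quotients extended continuously
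to $t=0$ follows Bertram, Gl\"ockner and Neeb \cite{BGN}; a version with
parameters, corresponding to $P_0=P$ in Lemma~\ref{lem:quot}, is in
\cite[Section 2]{Nik}. The use of polarization in the $k$-space case is taken
from \cite{AS}.

\section{Preliminaries}

\textbf{Basic notation}: Locally convex spaces are real and Hausdorff. The
letter $q$ denotes a continuous seminorm on $F$. The orders $r,s$ lie in
$\N_0\cup\{\infty\}$, while $i,j\in\N_0$. We put $E^0:=\{0\}\subseteq E$ and
usually omit arguments from $E^0$. A set $U\subseteq E$ has \emph{dense
interior} if its interior $U^\circ$ is dense in $U$. From now on
$U\subseteq E_1$ and $V\subseteq E_2$ are non-empty sets of this kind. A
\emph{$k$-space} is a Hausdorff space on which a map is continuous as soon as
its restrictions to compact sets are continuous.

We write the definitions of \cite{AS} in recursive form.

\begin{defn}\label{def:cr}
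A map $h\colon U\to F$ is $C^r$ if there are continuous maps
$d^{(i)}h\colon U\times E_1^i\to F$ for $i\le r$, its \emph{differentials},
such that $d^{(0)}h=h$ and
\begin{equation}\label{eq:cr}
 \ddt d^{(i)}h(x+tu,w)=d^{(i+1)}h(x,w,u)
\end{equation}
for $i<r$, $x\in U^\circ$, $w\in E_1^i$ and $u\in E_1$. The \emph{compact-open
$C^r$-topology} on the space $C^r(U,F)$ of these maps is given by the seminorms
\[
 \norm{h}_{i,K,q}:=\sup_K\, q\circ d^{(i)}h
 \qquad(i\le r,\ K\subseteq U\times E_1^i\text{ compact}).
\]
It suffices to take $q$ from a family of seminorms defining the topology
of~$F$.
\end{defn}

The differentials are unique by density. It is clear from \eqref{eq:cr} that
they depend linearly on $h$, and that $\lambda\circ h$ is $C^r$ with
differentials $\lambda\circ d^{(i)}h$ if $\lambda$ is continuous and linear.

\begin{defn}\label{def:crs}
A map $f\colon U\times V\to F$ is $C^{r,s}$ if there are continuous maps
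\[
 f_{i,j}=d^{(i,j)}f\colon U\times V\times E_1^i\times E_2^j\to F
 \qquad(i\le r,\ j\le s)
\]
such that $f_{0,0}=f$ and
\begin{align}
 \ddt f_{0,j}(x,y+tz,v)&=f_{0,j+1}(x,y,v,z) &&(j<s),\label{eq:y}\\
 \ddt f_{i,j}(x+tu,y,w,v)&=f_{i+1,j}(x,y,w,u,v) &&(i<r,\ j\le s)\label{eq:x}
\end{align}
for $x\in U^\circ$, $y\in V^\circ$, $w\in E_1^i$, $u\in E_1$, $v\in E_2^j$ and
$z\in E_2$. The \emph{compact-open $C^{r,s}$-topology} on
$C^{r,s}(U\times V,F)$ is given by the seminorms
$f\mapsto\sup_C q\circ f_{i,j}$, where $C$ is a compact subset of the domain of
$f_{i,j}$.
\end{defn}

\begin{rem}\label{rem:facts}
We use three textbook facts.
\begin{enumerate}
\item[(a)] \emph{Mean value inequality.} Let $J\ni0$ be an open interval,
$c\colon J\to F$ differentiable and $e\in F$. If $q(c'(\tau)-e)\le\ve$ for all
$\tau\in J$, then $q\big(\frac{c(t)-c(0)}t-e\big)\le\ve$ for all
$t\in J\setminus\{0\}$. (Apply the real mean value theorem to $\lambda\circ c$
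for linear functionals $\lambda$ with $|\lambda|\le q$, and use Hahn--Banach.)

\item[(b)] \emph{Tube lemma.} Let $P,Y$ be topological spaces,
$h\colon P\times Y\to F$ continuous and $L\subseteq Y$ compact. Then
$\sup_{\eta\in L}q\big(h(p,\eta)-h(p_0,\eta)\big)\to0$ as $p\to p_0$.

\item[(c)] \emph{Polarization.} If $h\colon U\to F$ is $C^r$, $i\le r$ and
$x\in U$, then $\beta:=d^{(i)}h(x,\bullet)$ is symmetric and $i$-linear. (For
$x\in U^\circ$, compose $h$ with a continuous linear functional and restrict to
a finite-dimensional affine subspace through $x$; the claim is then elementary
calculus. It extends to $x\in U$ by continuity.) Every symmetric $i$-linear map
satisfies
\[
 \beta(w_1,\dots,w_i)=\frac1{i!}\sum_{A\subseteq\{1,\dots,i\}}
 (-1)^{i-|A|}\beta(w_A,\dots,w_A),\qquad w_A:=\sum_{k\in A}w_k ;
\]
see \cite[Theorem A]{BS}. For $i=0$ this is trivially true.
\end{enumerate}
\end{rem}

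\section{The exponential law on products of locally convex spaces}

\begin{lem}\label{lem:quot}
Let $P_0$ be a dense subset of a topological space $P$, let $I\ni 0$ be an open
interval, and let $a,b\colon I\times P\to F$ be continuous. Suppose that
$a(\bullet,p)$ is differentiable with derivative $b(\bullet,p)$ for each
$p\in P_0$. Then the map
\[
 \Delta\colon I\times P\to F,\qquad
 \Delta(t,p):=\begin{cases}\frac1t\big(a(t,p)-a(0,p)\big)&\text{if }t\ne0,\\
 b(0,p)&\text{if }t=0\end{cases}
\]
is continuous. In particular, $\ddt a(t,p)=b(0,p)$ for every $p\in P$.
\end{lem}

\begin{proof}
Only continuity at points $(0,p_0)$ with $p_0\in P$ is in question. Put
$e:=b(0,p_0)$. Given $q$ and $\ve>0$, choose an open interval $J$ with
$0\in J\subseteq I$ and an open neighbourhood $N$ of $p_0$ such that
$q(b(t,p)-e)\le\ve$ on $J\times N$. Then also $q(\Delta(t,p)-e)\le\ve$ on
$J\times N$. For $t=0$ this is clear. For fixed $t\ne0$ it holds for
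$p\in N\cap P_0$ by Remark~\ref{rem:facts}(a), and hence for all $p\in N$,
since $\Delta(t,\bullet)$ is continuous and $N\cap P_0$ is dense in~$N$.
\end{proof}

\begin{lem}\label{lem:family}
Let $P_0$ be a dense subset of a topological space $P$, and let
$h_j\colon P\times V\times E_2^j\to F$ be continuous for $j\le s$. Suppose that
$h_0(p,\bullet)$ is $C^s$ with differentials $h_j(p,\bullet)$ for each
$p\in P_0$. Then this holds for each $p\in P$, and the map $P\to C^s(V,F)$,
$p\mapsto h_0(p,\bullet)$ is continuous.
\end{lem}

\begin{proof}
Fix $j<s$, $y\in V^\circ$, $v\in E_2^j$, $z\in E_2$ and an open interval
$I\ni0$ with $y+Iz\subseteq V^\circ$. Lemma~\ref{lem:quot} applies to
\[
 a(t,p):=h_j(p,y+tz,v),\qquad b(t,p):=h_{j+1}(p,y+tz,v,z).
\]
It shows that the maps $h_j(p,\bullet)$ satisfy the recursion \eqref{eq:cr} for
every $p\in P$. This is the first assertion. The second is
Remark~\ref{rem:facts}(b), applied to each $h_j$.
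\end{proof}

The next two theorems together give Theorem A.

\begin{thm}\label{thm:emb}
If $f\colon U\times V\to F$ is $C^{r,s}$, then $g:=f^\vee$ is a $C^r$-map
$U\to C^s(V,F)$, and
\begin{equation}\label{eq:main}
 f_{i,j}(x,y,w,v)=d^{(j)}\big(d^{(i)}g(x,w)\big)(y,v)
 \qquad(i\le r,\ j\le s)
\end{equation}
on $U\times V\times E_1^i\times E_2^j$. The map $\Phi\colon f\mapsto f^\vee$ is
a linear topological embedding.
\end{thm}

\begin{proof}
Put $g_i(x,w):=f_{i,0}(x,\bullet,w)$. We show by induction on $i\le r$ that,
for all $(x,w)\in U\times E_1^i$,
\begin{equation}\tag{$*_i$}
 g_i(x,w)\text{ is $C^s$ with differentials }f_{i,j}(x,\bullet,w,\bullet).
\end{equation}
By Lemma~\ref{lem:family} with $P=U\times E_1^i$ and
$P_0=U^\circ\times E_1^i$, it is enough to prove $(*_i)$ for $x\in U^\circ$,
and then $g_i\colon U\times E_1^i\to C^s(V,F)$ is continuous. Thus $(*_0)$
follows from \eqref{eq:y}.

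Assume $(*_i)$ for some $i<r$. Fix $x\in U^\circ$, $w\in E_1^i$, $u\in E_1$ and
an open interval $I\ni0$ with $x+Iu\subseteq U^\circ$. For $j\le s$, define
$h_j\colon I\times V\times E_2^j\to F$ by
\[
 h_j(t,y,v):=\begin{cases}
 \frac1t\big(f_{i,j}(x+tu,y,w,v)-f_{i,j}(x,y,w,v)\big)&\text{if }t\neq0,\\
 f_{i+1,j}(x,y,w,u,v)&\text{if }t=0.\end{cases}
\]
By \eqref{eq:x} and Lemma~\ref{lem:quot} with $P=V\times E_2^j$ and
$P_0=V^\circ\times E_2^j$, each $h_j$ is continuous. For $t\ne0$, the map
$h_0(t,\bullet)=\frac1t\big(g_i(x+tu,w)-g_i(x,w)\big)$ is $C^s$ with
differentials $h_j(t,\bullet)$, by $(*_i)$. So Lemma~\ref{lem:family} applies
with $P=I$ and $P_0=I\setminus\{0\}$. Its first assertion shows that
$h_0(0,\bullet)=g_{i+1}(x,w,u)$ is $C^s$ with differentials $h_j(0,\bullet)$,
which proves $(*_{i+1})$. Its second assertion shows that
\[
 \ddt g_i(x+tu,w)=g_{i+1}(x,w,u)\qquad\text{in }C^s(V,F).
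\]
Hence $g=g_0$ is $C^r$ with $d^{(i)}g=g_i$, and $(*_i)$ becomes
\eqref{eq:main}.

Clearly $\Phi$ is linear and injective. The topology of $C^r(U,C^s(V,F))$ is
given by the seminorms
\[
 g\mapsto\sup_{(x,w)\in K}\norm{d^{(i)}g(x,w)}_{j,L,q}
\]
with $K\subseteq U\times E_1^i$ and $L\subseteq V\times E_2^j$ compact. By
\eqref{eq:main}, the value of this seminorm at $f^\vee$ is
$\sup_{K\times L}q\circ f_{i,j}$ (with the factors reordered). Every compact
subset of the domain of $f_{i,j}$ lies in such a product $K\times L$, so these
seminorms give the topology of $C^{r,s}(U\times V,F)$.
\end{proof}

\begin{thm}[Exponential Law]\label{thm:iso}
Suppose that $V$ is locally compact or that
$Z:=U\times V\times E_1^{\min(r,1)}\times E_2^{\min(s,1)}$ is a $k$-space. If
$g\colon U\to C^s(V,F)$ is $C^r$, then $g^\wedge(x,y):=g(x)(y)$ defines a
$C^{r,s}$-map. Thus $\Phi$ is surjective, and hence an isomorphism of
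topological vector spaces.
\end{thm}

\begin{proof}
Define maps $f_{i,j}$ by \eqref{eq:main}, so that $f_{0,0}=g^\wedge$. They
satisfy \eqref{eq:y} because $g(x)$ is $C^s$. To obtain \eqref{eq:x}, apply the
continuous linear map $C^s(V,F)\to F$, $h\mapsto d^{(j)}h(y,v)$ to the
recursion \eqref{eq:cr} for $g$. It remains to show that $f_{i,j}$ is
continuous.

Regard $f_{i,j}$ as a map on $X\times Y$, where $X:=U\times E_1^i$ and
$Y:=V\times E_2^j$. Let $L\subseteq Y$ be compact. For $\xi,\xi_0\in X$ and
$\eta,\eta_0\in L$ we have
\begin{align*}
 q\big(f_{i,j}(\xi,\eta)-f_{i,j}(\xi_0,\eta_0)\big)
 \le{}&\norm{d^{(i)}g(\xi)-d^{(i)}g(\xi_0)}_{j,L,q}\\
 &+q\big(f_{i,j}(\xi_0,\eta)-f_{i,j}(\xi_0,\eta_0)\big).
\end{align*}
As $d^{(i)}g$ and $f_{i,j}(\xi_0,\bullet)=d^{(j)}(d^{(i)}g(\xi_0))$ are
continuous, so is the restriction of $f_{i,j}$ to $X\times L$.

If $V$ is locally compact, then a point of $V^\circ$ has a compact
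neighbourhood in $E_2$. Hence $E_2$ and $Y$ are locally compact. The interiors
of the sets $X\times L$ then cover $X\times Y$, and $f_{i,j}$ is continuous.

If $Z$ is a $k$-space, consider
\[
 \delta\colon Z\to F,\qquad
 \delta(x,y,u,z):=f_{i,j}(x,y,\underbrace{u,\dots,u}_{i},
 \underbrace{z,\dots,z}_{j}).
\]
Each compact subset of $X\times Y$ lies in some $X\times L$. So $\delta$ is
continuous on compact sets, and therefore continuous. By \eqref{eq:main} and
Remark~\ref{rem:facts}(c), $f_{i,j}(x,y,w,v)$ is symmetric and multilinear both
in $w$ and in $v$, whence
\[
 f_{i,j}(x,y,w,v)=\frac1{i!\,j!}\sum_{A\subseteq\{1,\dots,i\}}\
 \sum_{B\subseteq\{1,\dots,j\}}(-1)^{i+j-|A|-|B|}\,\delta(x,y,w_A,v_B).
\]
Thus $f_{i,j}$ is continuous in this case as well.
\end{proof}

\begin{rem}
Two of the tools used in \cite{AS} now come out as consequences. By
\eqref{eq:main}, differentiating $f_{i,j}$ with respect to $y$ yields
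$f_{i,j+1}$ for every $i\le r$ and $j<s$. So $(y,x)\mapsto f(x,y)$ is $C^{s,r}$
whenever $f$ is $C^{r,s}$ \cite[Corollary 3.8]{AS}. If $V$ is locally compact,
Theorem~\ref{thm:iso} applied to the identity map of $C^s(V,F)$ shows that the
evaluation map $C^s(V,F)\times V\to F$ is $C^{\infty,s}$
\cite[Proposition 3.20]{AS}.
\end{rem}

\section{The exponential law on products of manifolds}

\begin{defn}
A \emph{smooth manifold with rough boundary} modelled on $E$ is a Hausdorff
space $M$ with an atlas of charts $\varphi\colon U_\varphi\to V_\varphi$ whose
transition maps are $C^\infty$. Here $U_\varphi\subseteq M$ is open, and
$V_\varphi\subseteq E$ has dense interior and is locally convex (each of its
points has a convex neighbourhood in $V_\varphi$). It is a \emph{manifold with
corners} if it is covered by charts whose ranges are relatively open in
intersections of finitely many half-spaces $\{\lambda_k\ge0\}$, with linearly
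independent $\lambda_k\in E'$. This includes manifolds with smooth or empty
boundary.
\end{defn}

\begin{defn}
A map $h\colon M\to F$ is $C^r$ if $h\circ\varphi^{-1}$ is $C^r$ for each chart
$\varphi$. A map $f\colon M_1\times M_2\to F$ is $C^{r,s}$ if
$f_{\varphi\psi}:=f\circ(\varphi^{-1}\times\psi^{-1})$ is $C^{r,s}$ for all
charts $\varphi$ of $M_1$ and $\psi$ of $M_2$. The spaces $C^r(M,F)$ and
$C^{r,s}(M_1\times M_2,F)$ carry the initial topologies for the maps
$h\mapsto h\circ\varphi^{-1}$ and $f\mapsto f_{\varphi\psi}$, respectively.
\end{defn}

Recall that metrizable spaces are $k$-spaces, that open subsets and closed
subsets of $k$-spaces are $k$-spaces \cite[Section 3.3]{Eng}, and that a
Hausdorff space covered by open $k$-spaces is a $k$-space (since continuity is
a local property).

\begin{proof}[Proof of Theorem B]
Let $f\in C^{r,s}(M_1\times M_2,F)$ and fix a chart $\varphi$ of $M_1$. For
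$y\in U_\psi$, the map $f(\varphi^{-1}(\bullet),y)$ is $(f_{\varphi\psi})^\vee$
followed by evaluation at $\psi(y)$. It is therefore $C^r$, by
Theorem~\ref{thm:emb}. For $i\le r$ and $(x,w)\in V_\varphi\times E_1^i$,
define $g_i(x,w)\colon M_2\to F$ by
$g_i(x,w)(y):=d^{(i)}\big(f(\varphi^{-1}(\bullet),y)\big)(x,w)$. As evaluation
at a point is continuous and linear,
\begin{equation}\label{eq:chart}
 g_i(x,w)\circ\psi^{-1}=d^{(i)}\big((f_{\varphi\psi})^\vee\big)(x,w)
 \in C^s(V_\psi,F)
\end{equation}
for each chart $\psi$ of $M_2$. Hence $g_i(x,w)\in C^s(M_2,F)$. Convergence in
$C^s(M_2,F)$ is tested in charts, so \eqref{eq:chart} also shows that the maps
$g_i$ are continuous and satisfy the recursion \eqref{eq:cr}. Thus
$f^\vee\circ\varphi^{-1}=g_0$ is $C^r$ with differentials $g_i$, and $f^\vee$
is $C^r$. By \eqref{eq:chart} and \eqref{eq:main},
\[
 \sup_{(x,w)\in K}
 \norm{d^{(i)}(f^\vee\circ\varphi^{-1})(x,w)\circ\psi^{-1}}_{j,L,q}
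 =\sup_{K\times L}\,q\circ d^{(i,j)}f_{\varphi\psi}
\]
for compact sets $K\subseteq V_\varphi\times E_1^i$ and
$L\subseteq V_\psi\times E_2^j$. The seminorms on the left give the topology of
$C^r(M_1,C^s(M_2,F))$, and those on the right give that of
$C^{r,s}(M_1\times M_2,F)$. So the injective linear map $\Phi$ is an embedding.

Suppose now that $M_2$ is locally compact or that
$M_1\times M_2\times E_1^{\min(r,1)}\times E_2^{\min(s,1)}$ is a $k$-space.
Both properties pass to open subsets, so each pair $V_\varphi,V_\psi$ satisfies
the hypothesis of Theorem~\ref{thm:iso}. If $g\in C^r(M_1,C^s(M_2,F))$, then
$x\mapsto g(\varphi^{-1}(x))\circ\psi^{-1}$ is a $C^r$-map
$V_\varphi\to C^s(V_\psi,F)$, because $h\mapsto h\circ\psi^{-1}$ is continuous
and linear. By Theorem~\ref{thm:iso}, each $(g^\wedge)_{\varphi\psi}$ is
$C^{r,s}$. Hence $g^\wedge$ is $C^{r,s}$ and $g=\Phi(g^\wedge)$.

As for the special cases, a finite-dimensional manifold with corners is locally
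compact. In the other two cases, $M_1\times M_2\times E_1\times E_2$ is covered
by open sets which are metrizable, respectively homeomorphic to open subsets of
closed subsets of $E_1\times E_2\times E_1\times E_2$. It is therefore a
$k$-space, and so is its closed subset
$M_1\times M_2\times E_1^{\min(r,1)}\times E_2^{\min(s,1)}$.
\end{proof}

\end{document}
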